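\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, width=6in, height=9in, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Err}{Err}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Rigidity of Translators with Planar Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a properly immersed translator of any dimension and codimension is a plane if the distance from each of its ends to some vertical plane tends to zero. The ends need not be graphs, and no bound on topology, curvature or area is assumed. We also show that convergence to planes in the horizontal directions alone forces minimality exactly in dimensions two and three, and that sublinear growth is the optimal hypothesis for graphical ends in $\R^3$.
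\end{abstract}
\maketitle

\section{Introduction}

A translator is a submanifold which evolves under mean curvature flow by sliding in a fixed direction, called vertical. Translators serve as singularity models for the flow, and the simplest ones are the vertical planes. Lynch and Tinaglia \cite{LT} showed that $\R^3$ contains no other properly immersed translator of finite topology whose ends are graphs, over vertical planes, of functions tending to zero in $C^1$.

Our main theorem retains only the decay of the distance to the planes, see Definition~\ref{def: asymptotic}, and holds in every dimension and codimension.

\begin{theorem}\label{thm: ends}
Let $\Sigma$ be a connected translator of dimension $m\geq2$, properly immersed in $\R^N$, whose ends are $C^0$-asymptotic to vertical $m$-planes. Then $\Sigma$ is a vertical plane.
\end{theorem}

Here an end may a priori have infinite topology, unbounded curvature and arbitrary area growth, and convergence is required only as the height tends to $+\infty$. Bounded distance would not be enough, as the grim reaper cylinder shows.

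We deduce Theorem~\ref{thm: ends} from an estimate which makes no assumption inside a vertical cylinder. This estimate also determines how much rigidity remains when convergence is required only far from the vertical axis.

\begin{theorem}\label{thm: wings}
Let $\Sigma$ be a connected translator of dimension $m\geq2$, properly immersed in $\R^N$, which is asymptotic to vertical planes outside a cylinder. Then $\Sigma$ has bounded area ratios and $\int_\Sigma|H|^2<\infty$. If $m\leq3$, then $\Sigma$ is the product of a minimal submanifold with the vertical axis. For every $m\geq4$ there is such a translator, properly embedded in $\R^{m+1}$, with $H\not\equiv0$.
\end{theorem}

In particular, for surfaces there is no need to assign a single plane to each end.

\begin{corollary}\label{cor: union}
Let $\Sigma$ be a connected translating surface properly immersed in $\R^N$. If its distance from a finite union of vertical $2$-planes tends to zero at infinity, or merely as the distance from the vertical axis tends to infinity, then $\Sigma$ is a vertical plane.
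\end{corollary}

When the ends are graphs in $\R^3$, as in \cite{LT}, decay can be replaced by a sharp growth condition.

\begin{theorem}\label{thm: growth}
Let $\Sigma$ be a connected translator properly immersed in $\R^3$. Suppose each end of $\Sigma$ is the graph of a function $u$ over the complement of a bounded set in a vertical plane, with $u(p)=o(|p|)$. Then $\Sigma$ is a vertical plane. For every $\varepsilon>0$ this fails under the assumption $|u(p)|\leq C+\varepsilon|p|$.
\end{theorem}

The theorem of \cite{LT} followed work of Neves and Tian \cite{NT} on Lagrangian translators and of Khan \cite{Khan} on finite total curvature. Zhao \cite{Zhao} treats $C^1$-asymptotic ends of hypersurfaces in higher dimensions. In arbitrary codimension, Miura and Rupp \cite{MR} prove rigidity under a finite calibration energy hypothesis, and Han \cite{Han} under finite total curvature. Each of these hypotheses constrains the tangent planes at infinity. The closest work is that of Gama, Mart\'in and M{\o}ller \cite{GMM}. They prove flatness for embedded translators in a slab of $\R^3$ which have finite genus, finite entropy and wings of planar type, and they show that bounded graphical ends converge to planes. Entire graphs under other growth conditions are studied in \cite{MOP}.

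As in \cite{NT,LT}, our starting point is the identity $\Div\ee^\top=|H|^2$, where $\ee$ is the vertical direction. Without graphical ends we cannot evaluate the flux of $\ee^\top$. We instead complete $\ee$ to a compactly supported vector field which is divergence free along the asymptotic planes. This yields an almost monotonicity formula for the integral of $|H|^2$ over parabolic cylinders. Using it requires Euclidean area growth, which we prove first. That step is a counterpart for translators of the theorem of Colding and Minicozzi \cite{CM26} that a minimal submanifold confined near a plane satisfies volume doubling and has Euclidean volume growth, and Lemma~\ref{lem: doubling} adapts their idea.

\begin{remark}
For $m\geq3$, Proposition~\ref{prop: main} shows that a connected, properly immersed translator is flat if its distance from a finite union of vertical $m$-planes tends to zero at infinity, provided any two of the planes meet in at most a line. We do not know whether this proviso can be dropped, or whether Theorem~\ref{thm: growth} holds for hypersurfaces of higher dimension.
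\end{remark}

\section{Preliminaries}

Fix a unit vector $\ee\in\R^N$ and write $x=x'+z\ee$ with $x'\perp\ee$. An affine plane is vertical if it is parallel to $\ee$. A translator is a smooth immersed submanifold $\Sigma$ of dimension $m\geq2$ with
\[H=\ee^\perp,\]
and we set $n=m-1$. Subsets, components and integrals are taken in the abstract manifold, and $|S|$ is the area of $S\subset\Sigma$. We write $D$ and $\nabla$ for the ambient and tangential derivatives. Constants $C$ may depend on $\Sigma$.

For a vector field $X$ along $\Sigma$ we have $\Div X^\top=\Div_\Sigma X+\langle H,X\rangle$, and this integrates to zero when $X$ has compact support. The operator $L=\Delta+\langle\nabla z,\nabla\,\cdot\,\rangle$ acts on ambient functions by $Lf=\tr_{T\Sigma}D^2f+D_zf$. In particular, for horizontal $q$,
\begin{equation}\label{eq: basic}
\Div\ee^\top=|H|^2,\quad Lz=1,\quad Lx'=0,\quad L|x'-q|^2=2(n+|H|^2)\leq2m.
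\end{equation}
Since $Lz>0$, the weak maximum principle for $L$ holds on compact subsets of $\Sigma$.

Given a vertical $m$-plane $\Pi$, let $b$ be its point nearest to the origin and write
\[x=p+b+w,\qquad p=y+z\ee,\]
where $y$ is horizontal and parallel to $\Pi$, and $w\perp\Pi$. Thus $|w|=\dist(x,\Pi)$. Put $\tau=|\nabla w|$. If $e_i$ and $e_\alpha$ are orthonormal bases tangent and normal to $\Pi$, then $\tau^2=\sum|e_\alpha^\top|^2=\sum|e_i^\perp|^2$. Hence
\[|v^\perp|\leq\tau|v|\ \text{ if }v\parallel\Pi,\qquad|v^\top|\leq\tau|v|\ \text{ if }v\perp\Pi,\qquad|H|\leq\tau.\]

\begin{lemma}\label{lem: caccioppoli}
Let $\zeta$ be a smooth ambient function whose restriction to a translator $W$ has compact support. Then
\begin{equation}\label{eq: H}
\int_W\zeta^2|H|^2\leq4\int_W\big(|D\zeta|^2+|\zeta D_z\zeta|\big).
\end{equation}
If $|w|\leq1$ on $W$, then also
\begin{equation}\label{eq: tilt}
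\int_W\zeta^2\tau^2\leq9\int_W\big(|D\zeta|^2+|\zeta D_z\zeta|\big)|w|^2.
\end{equation}
\end{lemma}
\begin{proof}
Since $\langle w^\top,\ee\rangle=-\langle w,H\rangle$, we have
\begin{equation}\label{eq: w}
\Div w^\top=\tau^2+\langle w,H\rangle,\qquad\Div\big(\tfrac12|w|^2\ee^\top\big)=\tfrac12|w|^2|H|^2-\langle w,H\rangle.
\end{equation}
Integrate the divergences of $\zeta^2\ee^\top$ and $\zeta^2(w+\frac12|w|^2\ee)^\top$. The claims follow from Young's inequality, using $\langle\nabla\zeta,\ee\rangle=D_z\zeta-\langle D\zeta,H\rangle$, $|w^\top|\leq\tau|w|$ and $|H|\leq\tau$.
\end{proof}

We fix a smooth nonincreasing function $\psi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and set
\[\chi(t)=\psi(|t|),\qquad\eta_\sigma=1-\psi(|x'|/\sigma),\qquad\zeta_R=\psi(|x'|/R)\chi(z/R^2).\]
Our two asymptotic conditions are the following.

\begin{definition}\label{def: asymptotic}
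Let $\Sigma$ be a properly immersed translator without boundary.

\emph{(i)} The ends of $\Sigma$ are $C^0$-asymptotic to vertical planes if there is a smooth compact domain $K\subset\Sigma$ such that, for each component $E$ of $\Sigma\setminus K$, there is a vertical $m$-plane $\Pi$ with $\dist(x,\Pi)\to0$ uniformly on $E$ as $z\to+\infty$.

\emph{(ii)} $\Sigma$ is asymptotic to vertical planes outside a cylinder if, for some $\rho$, the set $\Sigma\cap\{|x'|>\rho\}$ is a disjoint union of finitely many open subsets, called wings, and for each wing $W$ there is a vertical $m$-plane $\Pi$ with $\dist(x,\Pi)\to0$ uniformly on $W$ as $|x'|\to\infty$.
\end{definition}

On an end or a wing, the symbols $p,y,b,w,\tau$ refer to its own plane.

\section{Area bounds}\label{sec: area}

Throughout this section $\Sigma$ is asymptotic to vertical planes outside a cylinder. Let $k=24m+6$ and $a=k+1$. After increasing $\rho$ we may assume that $|w|\leq1/(4a)$ and $|b|+1\leq\rho$ on every wing. We first show that area grows at most polynomially, and then obtain the sharp exponent.

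\begin{lemma}\label{lem: doubling}
Let $W$ be a wing and $s\geq1$. If the ball $\{|p-p_0|<4s\}$ lies in $\{|y|>\rho\}$, then
\[|W\cap\{|p-p_0|<2s\}|\leq C(m)\,|W\cap\{|p-p_0|<s\}|.\]
\end{lemma}
\begin{proof}
We write $p$ in place of $p-p_0$ and work where $|p|\geq s/2$. Set
\[\xi=\frac p{|p|},\qquad t=\Big(3s-|p|+\frac a2|w|^2\Big)_+,\qquad\varphi=\frac{t^k}{1+t},\]
and $X=t^k(\xi-aw)-\frac a2t\varphi|w|^2\ee$. By properness, $t$ has compact support in $W$. Where $t>0$ we have $\nabla t=-(\xi-aw)^\top$. Therefore $|\nabla t|\leq2$ and
\[1=|\xi^\top|^2+|\xi^\perp|^2\leq2|\nabla t|^2+\tfrac18+\tau^2,\]
so $|\nabla t|^2+\tau^2\geq\frac13$. Moreover $\Div\xi^\top\leq m/|p|+\tau^2$ and $1+t\leq8|p|$. Using \eqref{eq: w} together with $t\varphi=t^k-\varphi$ and $0\leq(t\varphi)'\leq a\varphi$, we find
\begin{align*}
\Div X^\top&\leq-kt^{k-1}|\nabla t|^2-kt^k\tau^2+\frac{mt^k}{|p|}+a\varphi|w|+\frac{a^2}2\varphi|w|^2|\nabla t|\\
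&\leq\varphi\Big(-\frac k3+8m+1\Big)=-\varphi.
\end{align*}
Now integrate the divergence of $(1-\psi(2|p|/s))X^\top$. As $|X|\leq Cs^k$, we obtain
\[\int_{W\cap\{|p|\geq s\}}\varphi\leq Cs^{k-1}|W\cap\{|p|<s\}|.\]
Since $\varphi\geq s^{k-1}/2$ where $|p|\leq2s$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem: polynomial}
We have $|\Sigma\cap B_R(0)|\leq CR^C$ for all $R\geq1$.
\end{lemma}
\begin{proof}
Fix a wing $W$ and a point $p_0$ with $|y_0|\geq\rho+4$. Join $p_0$ to the compact set $\{|y|=\rho+4,\ z=0\}$ by moving away from the axis until $|y|=|p_0|$, then vertically to $z=0$, and then back towards the axis. This path can be traversed by at most $C\log|p_0|$ points $p_j$ with $|p_{j+1}-p_j|\leq s_j/2$, where $s_j=(|y_j|-\rho)/4$. Then $B_{s_j}(p_j)\subset B_{2s_{j+1}}(p_{j+1})$, so Lemma~\ref{lem: doubling} gives $|W\cap\{|p-p_0|<1\}|\leq C|p_0|^C$. This proves the claim for the part of $\Sigma$ where $|x'|\geq\rho_1:=2\rho+4$.

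For the remaining part, fix $z_0$ and let $f=|x'|^2+2-\delta(z-z_0)^2$. On the compact set $\{f\geq0,\ |x'|\leq2\rho_1\}$ we have $\delta(z-z_0)^2\leq4\rho_1^2+2$. So for a small $\delta=\delta(\rho_1)$ we have $Lf\geq2-2\delta-2\delta|z-z_0|\geq1$ there. Integrating the divergence of $e^{z-z_0}\psi(|x'|/\rho_1)f_+\nabla f$ gives
\[|\Sigma\cap\{|x'|\leq\rho_1,\ |z-z_0|\leq1\}|\leq C|\Sigma\cap\{\rho_1\leq|x'|\leq2\rho_1,\ |z-z_0|\leq C\}|,\]
with $C$ independent of $z_0$.
\end{proof}

Next we derive our substitute for the flux formula. Let either $\eta=0$, or $\eta=\eta_\sigma$ with $\sigma\geq4\rho$. Define $Y=x'-\eta b$ on the wings and $Y=x'$ elsewhere, and put $r=|Y|$. With $Q_R=\Sigma\cap\{|x'|\leq R,\ |z|\leq R^2\}$, set
\[\cA(R)=\frac{|Q_R|}{R^2},\qquad\cH(R)=\int_{Q_R}|H|^2,\qquad\cE(R)=\frac1{R^4}\int_{Q_R}|Y^\perp|^2,\]
\[\Err(R)=R^{-2}\cH(8R)+\sqrt{\cH(8R)\cE(8R)}+\cE(8R).\]
For a function $\Phi(s,t)$ we write $\Phi_R=\Phi(r/R,z/R^2)$.

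\begin{lemma}\label{lem: flux}
Let $\Phi$ and $\Psi$ be smooth functions on $[0,\infty)\times\R$, supported in $[0,4]\times[-8,8]$ and independent of $s$ for $s\leq1$. Suppose that $\int_0^\infty(\Psi-\Phi_t)s^{n-1}\,ds=0$ for every $t$, and let
\[G(s,t)=s^{-n}\int_0^s(\Psi-\Phi_t)(\bar s,t)\,\bar s^{\,n-1}\,d\bar s.\]
Then for all sufficiently large $R$,
\[\bigg|\int_\Sigma\Phi_R|H|^2+\frac1{R^2}\int_\Sigma\Psi_R\bigg|\leq C\Err(R)+\frac1{R^2}\int_\Sigma|G_R\langle\nabla\eta,b\rangle|,\]
where $C$ depends only on $n$, $\Phi$ and $\Psi$.
\end{lemma}
\begin{proof}
The function $G$ is also supported in $[0,4]\times[-8,8]$ and independent of $s$ for $s\leq1$, and $\Psi=\Phi_t+nG+sG_s$. For large $R$, the field $X=\Phi_R\ee+R^{-2}G_RY$ is supported in $Q_{8R}$, and $\nabla r=Y^\top/r$ wherever $r\geq R$. We have
\[\Div_\Sigma Y=n+|H|^2-\langle\nabla\eta,b\rangle,\quad\langle Y^\top,\ee\rangle=-\langle Y,H\rangle,\quad|\nabla z|^2=1-|H|^2.\]
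Evaluating all functions at $(s,t)=(r/R,z/R^2)$, we get
\begin{align*}
\Div X^\top={}&\Phi|H|^2+\frac\Psi{R^2}-\frac G{R^2}\langle\nabla\eta,b\rangle+\frac{G-\Phi_t}{R^2}|H|^2\\
&+\frac1{R^2}\Big(G-\frac{\Phi_s}s-\frac{G_t}{R^2}\Big)\langle Y^\perp,H\rangle-\frac{G_s}{sR^4}|Y^\perp|^2.
\end{align*}
Integrate, and apply the Cauchy--Schwarz inequality.
\end{proof}

The most important choice is $\Psi=0$ and
\[\Phi=\Phi^0:=\chi(t)\big(\psi(s)-2^{-n}\psi(s/2)\big).\]

\begin{proposition}\label{prop: area}
We have $|\Sigma\cap B_s(x_0)|\leq Cs^m$ for all $x_0\in\R^N$ and $s>0$. Moreover, $\cH(R)=o(R^n)$ as $R\to\infty$.
\end{proposition}
\begin{proof}
For $\sigma>\rho$ and $R\geq1$, applying \eqref{eq: tilt} on each wing with $\zeta=\eta_\sigma|x'|\zeta_R$ gives
\begin{equation}\label{eq: weighted tilt}
\int_{Q_R\cap\{|x'|\geq2\sigma\}}|x'|^2\tau^2\leq C\int_{Q_{2R}\cap\{|x'|\geq\sigma\}}|w|^2,
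\end{equation}
with $C$ independent of $\sigma$ and $R$. In this proof we take $\eta=0$, so that $|Y^\perp|\leq|x'|\tau+\rho$ on the wings. Then \eqref{eq: weighted tilt} with $\sigma=2\rho$ gives $\cE(R)\leq CR^{-2}\cA(2R)$, and \eqref{eq: H} with $\zeta=\zeta_R$ gives $\cH(R)\leq C\cA(2R)$. Hence
\[\Err(R)\leq CR^{-1}\cA(16R).\]

We apply Lemma~\ref{lem: flux} three times. First take $\Phi=\Phi^0$ and $\Psi=0$. Using $|H|\leq\tau$, \eqref{eq: weighted tilt} with $\sigma=R/2$, and the decay of $w$, we obtain
\begin{equation}\label{eq: small H}
\tfrac12\cH(R)\leq\int_{Q_{4R}\cap\{|x'|\geq R\}}\tau^2+C\Err(R)\leq o(1)\cA(16R).
\end{equation}
Next choose a smooth $\beta\geq0$ supported in $[-2,-1]$ with $\int\beta=\int\chi$, and let
\[\cB(R)=R^{-2}\int_\Sigma\psi(r/R)\beta(z/R^2).\]
The choice $\Psi=\psi(s)(\chi-\beta)(t)$, $\Phi=\psi(s)\int_{-\infty}^t(\chi-\beta)$ gives, in view of \eqref{eq: small H},
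\begin{equation}\label{eq: AB}
\cA(R)\leq\cB(R)+o(1)\cA(32R).
\end{equation}
Finally take $\Psi=2^{-n-2}\psi(s/2)\beta(t/4)-\psi(s)\beta(t)$ and $\Phi=\psi(s)\int_t^{t/4}\beta$. This $\Phi$ is nonnegative, so the term containing it may be discarded, leaving
\begin{equation}\label{eq: BB}
2^{-n}\cB(2R)\leq\cB(R)+CR^{-1}\cA(32R).
\end{equation}

By Lemma~\ref{lem: polynomial} there is $\kappa>0$ for which the sums
\[a_j=\sum_{i\geq j}\kappa^{i-j}2^{-in}\cA(2^i),\qquad b_j=\sum_{i\geq j}\kappa^{i-j}2^{-in}\cB(2^i)\]
are finite. Since $a_{j+5}\leq\kappa^{-5}a_j$, inequality \eqref{eq: AB} gives $a_j\leq2b_j$ for large $j$. Then \eqref{eq: BB} gives $b_{j+1}\leq(1+C2^{-j})b_j$. Both sequences are therefore bounded. Thus $\cA(R)\leq CR^n$ for $R\geq1$, and $\cH(R)=o(R^n)$ by \eqref{eq: small H}.

To pass to arbitrary balls we use the localised form of Huisken's monotonicity formula, see \cite[Chapter 4]{Ecker}. It says that
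\[\int_{\Sigma+t\ee}\Big(1-\frac{|x-x_0|^2+2mt}{R^2}\Big)_+^3(s^2-t)^{-m/2}\exp\Big(-\frac{|x-x_0|^2}{4(s^2-t)}\Big)\]
is nonincreasing in $t\leq0$. For $R\geq2s$ and $R^2\leq T\leq2R^2$, comparing the times $0$ and $-T$ gives
\[s^{-m}|\Sigma\cap B_s(x_0)|\leq CR^{-m}|\Sigma\cap B_{CR}(x_0+T\ee)|.\]
We average over $T$. A given point lies in the ball on the right only for $T$ in an interval of length at most $2CR$. For $R$ large in terms of $x_0$, the average is thus at most $CR^{-m-1}|Q_{CR}|\leq C$.
\end{proof}

Covering by balls, we conclude that
\begin{equation}\label{eq: cylinder}
|\Sigma\cap\{|x'|\leq s,\ |z|\leq T\}|\leq Cs^nT\qquad\text{whenever }T\geq s.
\end{equation}

\section{Proof of Theorem~\ref{thm: ends}}

We first bound the integral of $|H|^2$ for translators which are asymptotic to planes outside a cylinder. We then show that this bound vanishes under the hypothesis of Theorem~\ref{thm: ends}.

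\begin{proposition}\label{prop: main}
Let $\Sigma$ be asymptotic to vertical planes outside a cylinder, with $\rho$ as in Section~\ref{sec: area}. For $\sigma\geq4\rho$ let
\[\omega(\sigma)=\lim_{T\to\infty}\sup\big\{|w(x)|:x\in\Sigma,\ |x'|\geq\sigma/2,\ |z|\geq T\big\}.\]
Then, with $C$ independent of $\sigma$,
\begin{equation}\label{eq: main}
\int_\Sigma|H|^2\leq C\sigma^{m-3}\omega(\sigma).
\end{equation}
If $\Sigma$ is connected and $w\to0$ as $|x|\to\infty$ on every wing, then $\Sigma$ is a vertical plane.
\end{proposition}
\begin{proof}
Fix $\sigma$ and take $\eta=\eta_\sigma$.

\emph{Step 1: $\cE(R)\to0$.} Where $|x'|\geq2\sigma$ we have $Y=y+w$, so $|Y^\perp|\leq|x'|\tau+|w|$. By \eqref{eq: cylinder}, the region $|x'|\leq2\sigma$ contributes $O(R^{-2})$ to $\cE(R)$. In view of \eqref{eq: weighted tilt}, it suffices to show that
\begin{equation}\label{eq: L2}
\int_{Q_R\cap\{|x'|\geq\sigma\}}|w|^2=o(R^4).
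\end{equation}
For $n\leq2$ this follows from \eqref{eq: cylinder} and the decay of $w$.

Suppose $n\geq3$. On a wing $W$ let $\varrho=|x'-b|$, and for $S>\sigma$ let $P=\sqrt{1+z^2}+S^2-|x'|^2$. By \eqref{eq: basic},
\[L\varrho^{2-n}=(2-n)\varrho^{-n}\big(n+|H|^2-n|\nabla\varrho|^2\big)\leq0,\qquad LP\leq2-2n\leq0.\]
The function $P$ is positive and proper on $W\cap\{\sigma\leq|x'|\leq S\}$. The components of $w$ are bounded and $L$-harmonic. So for each $\delta>0$ the maximum principle gives
\[|w|\leq(2\sigma/\varrho)^{n-2}+\sup_{W\cap\{|x'|=S\}}|w|+\delta P\]
on this set. Letting $\delta\to0$ and then $S\to\infty$ yields $|w|=O(|x'|^{2-n})$. Summing \eqref{eq: cylinder} over dyadic shells, we see that the integral in \eqref{eq: L2} is $O(R^3)$.

\emph{Step 2: the term containing $\nabla\eta$.} Take $\Phi=\Phi^0$ and $\Psi=0$ in Lemma~\ref{lem: flux}. Then $G$ contains the factor $\chi'(t)$. Hence $G_R\langle\nabla\eta,b\rangle$ is supported in
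\[Z=\Sigma\cap\{\sigma\leq|x'|\leq2\sigma,\ R^2\leq|z|\leq2R^2\},\]
where it is bounded by $C\tau/\sigma$. Apply \eqref{eq: tilt} with a cutoff equal to $1$ on $Z$ and supported in $\{\sigma/2\leq|x'|\leq4\sigma,\ R^2/2\leq|z|\leq4R^2\}$. Together with \eqref{eq: cylinder} this gives, as $R\to\infty$,
\[|Z|\leq C\sigma^nR^2,\qquad\int_Z\tau^2\leq C\sigma^{n-2}R^2\big(\omega(\sigma)+o(1)\big)^2.\]
Writing $\Lambda=\sigma^{n-2}\omega(\sigma)$, we conclude that
\[R^{-2}\int_\Sigma|G_R\langle\nabla\eta,b\rangle|\leq C\Lambda+o(1).\]

\emph{Step 3: almost monotonicity.} Let
\[h(R)=R^{-n}\int_\Sigma\psi(r/R)\chi(z/R^2)|H|^2,\qquad M=M(R)=\sup_{S\geq R}h(S).\]
For large $R$ we have $\cH(R/2)\leq R^nh(R)\leq\cH(3R)$, so $h\to0$ at infinity by Proposition~\ref{prop: area}. Since $\chi(t)\leq\chi(t/4)$,
\[h(S)-h(2S)\leq S^{-n}\int_\Sigma\Phi^0_S|H|^2.\]
For $S\geq R$ we have $\cH(8S)\leq CS^nM$. Lemma~\ref{lem: flux} and Steps 1 and 2 therefore give
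\[h(S)-h(2S)\leq C\Big(S^{-2}M+S^{-n/2}\sqrt{\varepsilon_RM}+S^{-n}(\Lambda+\varepsilon_R)\Big),\]
where $\varepsilon_R\to0$ as $R\to\infty$. Sum this over $S,2S,4S,\dots$ and take the supremum over $S\geq R$. We obtain
\[M\leq C\Big(R^{-2}M+R^{-n/2}\sqrt{\varepsilon_RM}+R^{-n}(\Lambda+\varepsilon_R)\Big).\]
For large $R$ the terms containing $M$ can be absorbed, so
\[\cH(R/2)\leq R^nM\leq C(\Lambda+\varepsilon_R).\]
Letting $R\to\infty$ proves \eqref{eq: main}.

\emph{Step 4: flatness.} If $w\to0$ as $|x|\to\infty$, then $\omega=0$ and so $H\equiv0$. Thus $\ee$ is tangent to $\Sigma$, and by properness $\Sigma$ is a union of vertical lines. Some wing is nonempty, since otherwise $|x'|^2$ would attain a maximum on $\Sigma$, contrary to \eqref{eq: basic}. Along each vertical line in that wing, $w$ is constant and tends to zero. So the wing lies in its plane $\Pi$, and by analyticity so does $\Sigma$. The proper immersion $\Sigma\to\Pi$ is a covering, hence a diffeomorphism.
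\end{proof}

It remains to show that an end which approaches a plane at the top does so in all directions. The barrier we use is essentially the Green's function of $L$ on a vertical plane; compare \cite{NT,GMM}.

\begin{lemma}\label{lem: top}
If $E$ and $\Pi$ are as in Definition~\ref{def: asymptotic}(i), then $w\to0$ on $E$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
Let $k_t(x)=t^{-m/2}\exp(-|x+t\ee|^2/4t)$ and $\Gamma=\int_1^\infty k_t\,dt$. A direct computation gives
\[Lk_t=\partial_tk_t-\frac{|(x+t\ee)^\perp|^2}{4t^2}k_t,\]
so $L\Gamma\leq-k_1<0$. Since $m\geq2$ and $|x+t\ee|\geq\big||x|-t\big|$, we have $\Gamma=O(|x|^{-1/2})$.

Choose $C$ so that $|w|\leq C\Gamma$ on the compact set $\partial E$, and for large $T$ let $\varepsilon_T=\sup_{E\cap\{z=T\}}|w|$. For a unit vector $v\perp\Pi$ and $\delta>0$, consider
\[\langle w,v\rangle-\varepsilon_T-C\Gamma-\delta\big(|x'|^2+2m(T-z)\big)\]
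on $\overline E\cap\{z\leq T\}$. By \eqref{eq: basic} this function is $L$-subharmonic. It is nonpositive on the boundary and tends to $-\infty$ at infinity, so it is nonpositive everywhere. Letting $\delta\to0$ and then $T\to\infty$ gives $|w|\leq C\Gamma$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ends}]
Since $\Sigma$ is connected and $\partial K$ is a compact manifold, $\Sigma\setminus K$ has finitely many components $E$. Choose $\rho$ with $K\subset\{|x'|<\rho\}$. By Lemma~\ref{lem: top}, the sets $E\cap\{|x'|>\rho\}$ are wings on which $w\to0$ as $|x|\to\infty$. Proposition~\ref{prop: main} now applies.
\end{proof}

\section{Proof of Theorem~\ref{thm: wings}}

Proposition~\ref{prop: area} and \eqref{eq: main} give the bounds on the area ratios and on $\int|H|^2$. Since $\omega(\sigma)\to0$ as $\sigma\to\infty$, \eqref{eq: main} also gives $H\equiv0$ when $m\leq3$. In that case $\ee$ is tangent to $\Sigma$, which is therefore the product of a minimal submanifold with $\R\ee$.

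\begin{proof}[Proof of Corollary~\ref{cor: union}]
Outside a large vertical cylinder, distinct vertical $2$-planes are a positive distance apart. Hence $\Sigma$ is asymptotic to vertical planes outside a cylinder, and so is the product of a straight line with $\R\ee$.
\end{proof}

We now construct the examples. They are modelled on a flow which starts from a catenoid and pinches its neck. Ancient flows coming out of catenoids appear in the work of Mramor and Payne \cite{MP}, and our approximation is Ilmanen's elliptic regularisation \cite{Ilmanen}.

Let $n\geq3$ and $N=m+1$, and in this section write $x'=(y,w)\in\R^n\times\R$. A catenoid in $\R^{n+1}$ has the form $\{|y|=c(w)\}$, where $c$ is positive and even and
\[cc''=(n-1)(1+c'^2).\]
Because $n\geq3$, the function $c$ tends to infinity at finite values $w=\pm d$. We put $c=\infty$ for $|w|\geq d$ and $U=\{|y|<c(w)\}$.

\begin{proposition}\label{prop: example}
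If $c(0)$ is sufficiently large, there is a connected, properly embedded translating hypersurface contained in $\{x'\in\overline U,\ |w|\leq d\}$ with $H\not\equiv0$.
\end{proposition}

In this region $|w|\to d$ uniformly as $|x'|\to\infty$. So the translator is asymptotic to the hyperplanes $\{w=\pm d\}$ outside a cylinder, and the proposition completes the proof of Theorem~\ref{thm: wings}.

\begin{proof}
For $\kappa\geq0$ let $\zeta=(|y|^2+\kappa)/c(w)^2$ on $\{|w|<d\}$. Consider a point where $\zeta=t\in(0,1)$ and a hyperplane $S\subset\R^{n+1}$ orthogonal to $D\zeta$. Let $\theta$ be the length of the $y$-component of a unit normal to $S$. Since $D\zeta=2c^{-2}(y,-tcc')$ and $|y|^2\leq tc^2$, we have $\theta^2\leq1/(1+tc'^2)$. This remains true if $D\zeta=0$, for then $c'=0$. Hence
\begin{equation}\label{eq: convex}
\frac{c^2}2\tr_SD^2\zeta=n-\theta^2\big(1+t(n-1+nc'^2)\big)\geq\frac{(n-1)(1-t)}{1+tc'^2}>0.
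\end{equation}
Taking $\kappa=0$ and dilating, we see that $U_\lambda=\{|y|<\lambda^{-1}c(w/\lambda)\}$ is strictly mean convex for $1<\lambda<2$.

For large $\ell$, rounding off the corners of $U_\lambda\cap B_{4\ell}$ gives a smooth, bounded, strictly mean convex domain $\Omega$ with $U_\lambda\cap B_{3\ell}\subset\Omega\subset U_\lambda$. We take it invariant under $O(n)$ and $w\mapsto-w$. There is a unique smooth $f\leq0$ on $\overline\Omega$, vanishing on $\partial\Omega$, whose graph $z=f(x')$ is a translator. Indeed, the bowl soliton gives a height bound, mean convexity gives a boundary gradient bound, and $|Df|$ obeys the maximum principle; see \cite[Chapters 13--15]{GT}. By uniqueness $f$ has the symmetries of $\Omega$. In Steps 1--3, $L$ and $\nabla$ refer to the graph of $f$, and $\nu'$ is the horizontal part of its unit normal.

\emph{Step 1: $f(0)\to-\infty$ as $(\lambda,\ell)\to(1,\infty)$.} Write $\Lambda=c(0)$ and let $\delta$ be the distance to $\partial U$ in $U$. For a dimensional constant $\delta_0>0$, the function $\delta$ is smooth where $\delta\leq\delta_0\Lambda$. There $|D^2\delta|\leq C/\Lambda$ and, by minimality, $|\tr D^2\delta|\leq C\delta/\Lambda^2$. Since $D^2\delta(D\delta,\cdot)=0$, we also have $|D^2\delta(\nu',\nu')|\leq C|\nabla\delta|^2/\Lambda$.

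Let $g=g_0(\delta/\Lambda)$, where $g_0$ is smooth and nondecreasing, equal to the identity near $0$, and constant beyond $\delta_0$. With $C=C(n)$ we get
\[|\nabla g|\leq C\Lambda^{-1},\qquad|Lg|\leq C\big(\Lambda^{-2}g+|\nabla g|^2\big).\]
For a small $\varepsilon=\varepsilon(n)$, consider $\Xi=\log g+z/2-\varepsilon\sqrt{1+|x'|^2}$ on the part of the graph over $\overline\Omega\cap U$. At an interior critical point we have $|\nabla g|\leq(\frac12+\varepsilon)g$, and so
\[L\Xi\geq-C\Lambda^{-1}-(\tfrac12+\varepsilon)^2+\tfrac12-m\varepsilon.\]
We fix $\Lambda$ so large that this is positive. The maximum of $\Xi$ is then attained over $\partial\Omega$, where $z=0$. Thus
\[\log g(0)+\tfrac12f(0)-\varepsilon\leq\sup_{\partial\Omega\cap U}\big(\log g-\varepsilon|x'|\big).\]
The right-hand side tends to $-\infty$, because $\partial\Omega\to\partial U$ locally smoothly.

\emph{Step 2: $f(0)\geq-C(\lambda)$, independently of $\ell$.} On $\overline U_\lambda\cap\{|w|<d\}$, the coordinate $y$ is bounded and $|y|\leq c(w)/\lambda$. So for a small $\kappa>0$ the set
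\[A=\overline U_\lambda\cap\{|w|<d,\ \zeta\geq\zeta(0)/2\}\]
is compact, and $0<\zeta<1$ on it. Let $\Theta=e^{\mu\zeta}-e^{\mu\zeta(0)/2}$. By \eqref{eq: convex} and compactness, for large $\mu$ there is $\gamma>0$ with $\tr_SD^2\Theta\geq\gamma$ on $A$ for every hyperplane $S$. Averaging over $S$ gives $\tr D^2\Theta\geq\gamma$ as well. Hence $L\Theta=\tr D^2\Theta-D^2\Theta(\nu',\nu')\geq\gamma$ over $A$.

For $0<\alpha\leq1$ we have $Le^{\alpha z}\leq2\alpha$, since $z\leq0$. So for a small $\alpha=\alpha(\lambda)$, the function $\Theta-(\max_A\Theta)e^{\alpha z}$ is strictly $L$-subharmonic over $A\cap\overline\Omega$. On the boundary either $z=0$ or $\Theta=0$, so the function is nonpositive. Evaluating it over the origin proves the claim.

\emph{Step 3: confinement.} Let $q=(0,\lambda d+\ell)$. Then $B_\ell(q)\subset\Omega$, and $|x'-q|^2-2mz$ is $L$-superharmonic by \eqref{eq: basic}. Hence
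\[2mf(x')\leq|x'-q|^2-\ell^2=|y|^2+(w-\lambda d)^2-2\ell(w-\lambda d).\]
Choose $\lambda_j\to1$, and then $\ell_j$ with $\ell_j/(1+C(\lambda_j))\to\infty$. The corresponding solutions satisfy $f_j(0)\to-\infty$, and $f_j-f_j(0)\to-\infty$ locally uniformly on $\{|w|>d\}$.

\emph{Step 4: passing to the limit.} Let $F_j=\{x'\in\Omega_j,\ z>f_j-f_j(0)\}$. In a fixed ball $B$, and for large $j$, the boundary $\partial F_j$ is a translator by Step 1. We claim that the perimeter of $F_j$ satisfies
\[P(F_j;B)\leq P(F;B)+C(B)|F\triangle F_j|\qquad\text{whenever }F\triangle F_j\Subset B.\]
For $F\subset\Omega_j\times\R$ this follows from the divergence theorem, since the unit normal of the graph, extended vertically, has divergence bounded by $1$. Intersecting a general $F$ with $\Omega_j\times\R$ raises its perimeter by at most $C(B)$ times the volume removed. This is again the divergence theorem, now applied to an extension of the unit normal of $\partial\Omega_j\times\R$, which converges smoothly in $B$. The claim follows.

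We apply the compactness and regularity theory for such almost minimisers \cite[Part III]{Maggi}. A subsequence converges to an almost minimiser $F_\infty$, and the boundaries converge locally in the Hausdorff sense. The tangent cones of $\partial F_\infty$ are area minimising, and near any point with a flat tangent cone the convergence is smooth. By Step 3, $\partial F_\infty$ lies in the required region, and it contains the origin.

All tangent cones are flat. At a point with $y\neq0$, symmetry shows that a tangent cone is the product of $\R^{n-1}$ with a minimising cone in $\R^3$, hence flat. At a point with $y=0$, a tangent cone $\mathcal C$ is $O(n)$-invariant, and is smooth where $y\neq0$ for the same reason. At a nonzero point of $\mathcal C\cap\{y=0\}$, a tangent cone to $\mathcal C$ is the product of a line with an $O(n)$-invariant minimal hypercone in $\R^n\times\R$, so it is a hyperplane. Thus the link of $\mathcal C$ is smooth. On the link, the vertical component $\phi$ of the outer normal satisfies $\phi\leq0$ and $\Delta\phi+|\mathrm{II}|^2\phi=0$. Integrating shows that $\phi$ is constant and $|\mathrm{II}|^2\phi=0$. So either $\mathrm{II}=0$, or $\mathcal C$ is vertically invariant and hence smooth at its vertex. In both cases $\mathcal C$ is flat.

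Therefore $\partial F_\infty$ is a smooth, properly embedded translator. Its outer normal at the origin is fixed by $O(n)$ and by $w\mapsto-w$, so it is vertical and $|H(0)|=1$. The component through the origin is the required hypersurface.
\end{proof}

\section{Proof of Theorem~\ref{thm: growth}}

We show that each end is $C^0$-asymptotic to a vertical plane, so that Theorem~\ref{thm: ends} applies. In coordinates $p=(y,z)$ on a vertical plane in $\R^3$, the graph of $u$ is a translator exactly when
\begin{equation}\label{eq: graph}
\Div\bigg(\frac{e^zDu}{\sqrt{1+|Du|^2}}\bigg)=0.
\end{equation}
In that case $u(y,z-t)$ solves graphical mean curvature flow. The gradient estimate of Colding and Minicozzi \cite{CM04} then gives
\begin{equation}\label{eq: gradient}
\log|Du(p)|\leq C\Big(1+s^{-1}\sup_{B_{3s+s^2}(p)}|u|\Big)^2,
\end{equation}
with a universal $C$, whenever \eqref{eq: graph} holds on that ball. If $u=o(|p|)$, the choice $s=\sqrt z/2$ yields
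\begin{equation}\label{eq: subexponential}
|Du|\leq e^{o(z)}\qquad\text{as }z\to+\infty\text{ with }|y|\leq z.
\end{equation}

\begin{proposition}
Let $u=o(|p|)$ solve \eqref{eq: graph} outside a bounded subset of $\R^2$. Then $u$ converges to a constant as $z\to+\infty$, uniformly in $y$.
\end{proposition}

We compare $u$ with an entire solution, a strategy familiar from \cite{CL}. The entire solution is handled by a Rad\'o-type argument of the kind used for translators in \cite{HMW}.

\begin{proof}
\emph{Step 1: an entire solution at bounded distance.} Modify and extend $u$ smoothly inside a disc $B_\rho$. With $V=\sqrt{1+|Du|^2}$, the function $f=\Div(e^zDu/V)$ is then supported in $\overline B_\rho$. For large $R$ let $v$ minimise
\[J(v)=\int_{B_R}e^z\sqrt{1+|Dv|^2}+\int_{\partial B_R}e^z|v-u|.\]
This relaxed Dirichlet problem has a minimiser in $W^{1,1}(B_R)$ which is a smooth solution of \eqref{eq: graph} in $B_R$, see \cite{GMS}. For $\phi\in W^{1,1}(B_R)$, integration by parts gives
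\[J(u+\phi)-J(u)=\int_{B_R}e^z\cD(D\phi)+\int_{\partial B_R}e^z\Big(|\phi|+\frac{\phi\,\partial_\nu u}V\Big)-\int_{B_\rho}f\phi,\]
where $\cD(\xi)=\sqrt{1+|Du+\xi|^2}-V-\langle Du,\xi\rangle/V$. By convexity,
\[\cD(\xi)\geq\frac{\min(|\xi|,|\xi|^2)}{16V^3},\]
and the bracket in the boundary integral is at least $|\phi|/(2V^2)$.

Let $\phi=v-u$ and $K=\sup_{B_\rho}|\phi|$. Then $|\phi|\leq K$ on $B_R$, since otherwise truncating $\phi$ at $\pm K$ would decrease $J$. From $J(v)\leq J(u)$ we get
\begin{equation}\label{eq: energy}
\int_{B_R}\frac{e^z}{V^3}\min(|D\phi|,|D\phi|^2)+\int_{\partial B_R}\frac{e^z}{V^3}|\phi|\leq CK.
\end{equation}

We claim that $K$ is bounded independently of $R$. Let $Z$ be large, $R\geq5Z$ and $S=\{|y|\leq Z,\ z\geq Z\}$. Below, $C$ is independent of $R$ and $Z$, and $C_Z$ is independent of $R$. By \eqref{eq: subexponential}, $V^3\leq e^{z/2}$ on $S$. Since $t\leq e^{-z/4}+e^{z/4}\min(t,t^2)$ for $t,z\geq0$, \eqref{eq: energy} implies
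\[\int_{S\cap B_R}|D\phi|+\int_{S\cap\partial B_R}|\phi|\leq C_Z+Ce^{-Z/4}K.\]
Let $q=(y,2Z)$ with $|y|\leq Z-1$. Integrating along vertical segments up to $\partial B_R$ gives a bound of the same form for $\int_{B_1(q)}|v|$. The graph of $v$ has $|H|\leq1$, so the regions on either side of it are almost minimisers. Their volume density estimates \cite[Chapter 21]{Maggi} give $|v(q)|\leq C+C\int_{B_1(q)}|v|$. Thus
\[|v(q)|\leq C_Z+Ce^{-Z/4}K.\]

Now let $x_0$ be the point of the graph of $v$ over some $p_0\in B_\rho$, and let $\Xi=|x'-x_0'|^2-5(z-z_0)$. By \eqref{eq: basic}, $L\Xi<0$. So the minimum of $\Xi$ over the compact piece $\{\Xi\leq0,\ z\leq2Z\}$ of the graph is attained at height $2Z$. For large $Z$ this provides a point $q$ as above with $|v(p_0)-v(q)|\leq C\sqrt Z$. Hence $K\leq C_Z+Ce^{-Z/4}K$, and fixing $Z$ large proves the claim.

By \eqref{eq: gradient} and elliptic estimates, we may let $R\to\infty$ along a subsequence. We obtain an entire solution $v$ for which $\phi=v-u$ is bounded and the first integral in \eqref{eq: energy}, taken over $\R^2$, is finite.

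\emph{Step 2: $v$ is constant.} Suppose $D_zv(p_1)=c\neq0$. Replacing $v$ by $-v$ if necessary, assume $c>0$. The tilted grim reaper
\[cz+g(y)+g_0,\qquad g(y)=\frac{1+c^2}c\log\cos\frac{c(y-y_0)}{\sqrt{1+c^2}},\]
solves \eqref{eq: graph} on a vertical strip centred at $y=y_0$. We choose $y_0$ and $g_0$ so that $F=v-cz-g-g_0$ satisfies $F(p_1)=0$ and $DF(p_1)=0$. The function $F$ solves a linear elliptic equation with no zeroth order term. It tends to $+\infty$ at the edges of the strip and as $z\to-\infty$, so $\{F\leq0,\ z\leq T\}$ is compact for each $T$. By the maximum principle, every component of $\{F<0\}$ therefore reaches arbitrarily large heights.

For large $z$ we have $F(y_0,z)<0$. At a zero of $F$ we have $g=-cz+o(z)$, so $|g'|\geq e^{\kappa z}$ for some $\kappa=\kappa(c)>0$. By \eqref{eq: subexponential} applied to $v$, the derivative $D_yF$ has the sign of $y-y_0$ at such a zero. Thus each high horizontal slice of $\{F<0\}$ is an interval containing $y_0$, and $\{F<0\}$ is connected.

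On the other hand, near the critical point $p_1$ the zero set of $F$ bounds at least four sectors, on which the sign of $F$ alternates. Joining two negative sectors within $\{F<0\}$ produces a Jordan curve through $p_1$ on which $F\leq0$ and which encloses a positive sector. This contradicts the maximum principle. Hence $D_zv\equiv0$, so $v$ is affine by \eqref{eq: graph}, and constant because it is sublinear.

\emph{Step 3: convergence.} We now know that $u$ is bounded. By \eqref{eq: gradient} with $s=1$, so is $Du$, and Step 1 gives $\int e^z|Du|^2<\infty$. By the Cauchy--Schwarz inequality,
\[\int_{\{|y-y_0|<1,\ z>Z\}}|Du|\leq Ce^{-Z/2}\]
for all $y_0$ and $Z$. The Poincar\'e inequality then yields a constant $u_\infty$ with
\[\int_{\{|y-y_0|<1,\ Z<z<Z+1\}}|u-u_\infty|\leq Ce^{-Z/2}.\]
This constant does not depend on $y_0$, since neighbouring strips overlap. As $u$ is Lipschitz, $u\to u_\infty$ uniformly as $z\to+\infty$.
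\end{proof}

This proves the first assertion of Theorem~\ref{thm: growth}. For the second we use the Scherkenoids of Hoffman, Mart\'in and White. By \cite[Theorem 9.2]{HMW} with angle $\pi/2$, reflected to match our orientation, for each $\ell>\pi$ there is a translating graph $z=f(x_1,y)$ over $(0,\infty)\times(0,\ell)$ with the following properties. It is bounded by the two vertical lines through the corners, with $f=-\infty$ on the short side and $f=+\infty$ on the long sides. Its Gauss image lies between the equator and the Gauss image of the tilted grim reaper of width $\ell$, which means that
\[D_1f>\sqrt{(\ell/\pi)^2-1}.\]
This surface is therefore also a graph $x_1=u(y,z)$ over $(0,\ell)\times\R$, with $u=0$ on the edges and $|D_zu|\leq((\ell/\pi)^2-1)^{-1/2}$.

Repeated Schwarz reflection gives a complete nonflat translator. The first component of its normal is a Jacobi field of one sign, so it never vanishes. Thus $u$ extends to a smooth entire solution of \eqref{eq: graph} which is periodic in $y$. For large $\ell$ it satisfies $|u|\leq C+\varepsilon|z|$, and the proof of Theorem~\ref{thm: growth} is complete.

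\begin{thebibliography}{99}

\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. \textbf{56} (2003), 549--583.

\bibitem{CM04} T. H. Colding and W. P. Minicozzi II, \emph{Sharp estimates for mean curvature flow of graphs}, J. Reine Angew. Math. \textbf{574} (2004), 187--195.

\bibitem{CM26} T. H. Colding and W. P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031.

\bibitem{Ecker} K. Ecker, \emph{Regularity Theory for Mean Curvature Flow}, Birkh\"auser, 2004.

\bibitem{GMM} E. S. Gama, F. Mart\'in and N. M. M{\o}ller, \emph{Collapsed translating solitons with planar wings}, arXiv:2610.31669.

\bibitem{GMS} M. Giaquinta, G. Modica and J. Sou\v{c}ek, \emph{Functionals with linear growth in the calculus of variations I, II}, Comment. Math. Univ. Carolin. \textbf{20} (1979), 143--172.

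\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Han} Y. Han, \emph{Rigidity of translating solitons with finite total curvature}, arXiv:2612.00776.

\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Scherk-like translators for mean curvature flow}, J. Differential Geom. \textbf{122} (2022), 421--465; arXiv:1903.04617.

\bibitem{Ilmanen} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no. 520.

\bibitem{Khan} I. Khan, \emph{The structure of translating surfaces with finite total curvature}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2012.06926.

\bibitem{LT} S. Lynch and G. Tinaglia, \emph{Translators asymptotic to planes}, arXiv:2509.17391.

\bibitem{MOP} J. M. S. Ma, Y. S. Ooi and J. Pyo, \emph{Rigidity results for mean curvature flow graphical translators moving in non-graphical direction}, arXiv:2210.03707.

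\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MR} T. Miura and F. Rupp, \emph{Calibration energy and mean curvature flow}, arXiv:2606.04586.

\bibitem{MP} A. Mramor and A. Payne, \emph{Ancient and eternal solutions to mean curvature flow from minimal surfaces}, Math. Ann. \textbf{380} (2021), 569--591.

\bibitem{NT} A. Neves and G. Tian, \emph{Translating solutions to Lagrangian mean curvature flow}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5655--5680.

\bibitem{Zhao} Y. Zhao, \emph{Translators asymptotic to vertical hyperplane}, arXiv:2509.05650.

\end{thebibliography}

\end{document}
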